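\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint,mathtools,hyperref}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Weyl's lemma for the fractional $p$-Laplacian]{Weyl's lemma and Wolff potentials for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le p\le4$ and $sp<1$. We prove that every distributional solution $u\in L^p_{\loc}$ of
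\[ (-\Delta_p)^su=0 \]
is a weak solution, with no differentiability assumed beforehand. For the local $p$-Laplacian with $p\neq2$, Weyl's lemma is false by a theorem of Colombo and Tione. We also show that $\|u\|_{L^p}^{p-1}$ is comparable, with absolute constants, to the $L^{p'}$ norm of the Riesz potential of order $sp$ of $(-\Delta_p)^su$. This leads to existence results and potential estimates which detect cancellation in the datum. Finally, we show that the Wolff potential estimates known for SOLA hold for all distributional solutions in $L^p_{\loc}$, and we apply this to equations of Lane--Emden type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper is about distributional solutions of the equation
\begin{equation}\label{eq}
(-\Delta_p)^su=\mu\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $\mu$ is a distribution. The operator is given by
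\begin{equation}\label{defL}
\langle(-\Delta_p)^su,\varphi\rangle=\frac12\int_{\R^n}\int_{\R^n}\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy,
\end{equation}
with $\Phi(t)=|t|^{p-2}t$ and $K(z)=c_{n,sp}|z|^{-n-sp}$. The constant is chosen so that $K$ is the kernel of $(-\Delta)^{sp/2}$. Our standing assumption is
\begin{equation}\label{range}
2\le p\le4\quad\text{and}\quad 0<sp<1.
\end{equation}
The condition $sp<1$ is what makes \eqref{defL} absolutely convergent for functions without derivatives. Indeed, put $L^q_{sp}=L^q(\R^n,(1+|x|)^{-n-sp}dx)$. Then \eqref{defL} makes sense for all $u\in L^{p-1}_{sp}$ and $\varphi\in C^\infty_c(\R^n)$. We call $u\in L^{p-1}_{sp}$ a \emph{distributional solution} if \eqref{eq} holds in $\mathcal D'(\Omega)$, and a \emph{weak solution} if moreover $u\in W^{s,p}_{\loc}(\Omega)$.

For the local $p$-Laplacian, Iwaniec and Sbordone \cite{IS} and Lewis \cite{Le} proved that a distributional $p$-harmonic function in $W^{1,r}$ has locally finite energy if $r$ is close to $p$. The conjecture in \cite{IS} that any $r>\max\{1,p-1\}$ suffices was a nonlinear form of Weyl's lemma. Colombo and Tione \cite{CT} disproved it for every $p\ne2$, and Schikorra \cite{Sc2} then disproved Iwaniec's related conjecture on Calder\'on--Zygmund estimates below the energy exponent. The Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM} and the Lane--Emden theory of Phuc and Verbitsky \cite{PV} are thus statements about selected classes of solutions.

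The nonlocal theory has also been built on selected classes. Kuusi, Mingione and Sire \cite{KMS} proved Wolff potential estimates for SOLA (Solutions Obtained as Limits of Approximations), and Kim, Lee and Lee \cite{KLL} proved them for superharmonic functions. Nguyen, Ok and Song \cite{NOS} treated SOLA for all $1<p<n/s$, and found capacitary conditions for the existence of SOLA to Lane--Emden type equations. The recent $C^{1,\alpha}$ theory \cite{LOS} concerns weak solutions, and the gradient potential estimates of \cite{Ri} concern SOLA. On solutions which are merely distributional, the closest result we know is due to Schikorra \cite[Theorem 1.6]{Sc1}. It gives finite energy for solutions of the regional equation which already lie in $W^{t,r}$, for some unspecified $t<s$ and $r<p$, and it is based on a perturbation around the energy space.

We show that under \eqref{range} the a priori differentiability can be lowered all the way to zero. As a result, no selection is needed among solutions in $L^p_{\loc}$.

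\subsection{Weyl's lemma and estimates of order zero}
We write $\mu\in W^{-s,p'}_{\loc}(\Omega)$ if $\chi\mu$ belongs to the dual of $W^{s,p}(\R^n)$ for every $\chi\in C_c^\infty(\Omega)$.

\begin{theorem}\label{weyl}
Assume \eqref{range}. If $u\in L^p_{\loc}(\Omega)$ is a distributional solution of \eqref{eq} with $\mu\in W^{-s,p'}_{\loc}(\Omega)$, then $u\in W^{s,p}_{\loc}(\Omega)$.
\end{theorem}

In particular, when $\mu=0$, such a solution is locally H\"older continuous by \cite{Co}, and locally $C^{1,\alpha}$ by \cite{LOS}.

The next theorem is the corresponding global result. It says that, after a linear integration of order $sp$, the fractional $p$-Laplacian has the same size as $|u|^{p-2}u$.

\begin{theorem}\label{global}
Assume \eqref{range}.
\begin{itemize}
\item[(1)] For every $u\in L^p(\R^n)$ there is a unique $F\in L^{p'}(\R^n)$ such that
\begin{equation}\label{eqF}
(-\Delta_p)^su=(-\Delta)^{sp/2}F
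\end{equation}
in $\R^n$. With an absolute constant $c_0$, it satisfies
\begin{equation}\label{twosided}
\frac1p\|u\|_{L^p}^{p-1}\le\|F\|_{L^{p'}}\le c_0\|u\|_{L^p}^{p-1}.
\end{equation}
\item[(2)] For every $F\in L^{p'}(\R^n)$, equation \eqref{eqF} has a solution $u\in L^p(\R^n)$.
\item[(3)] Every pair $(u,F)$ as in {\rm(1)} satisfies, for $p<q<\infty$,
\[
\|u\|_{L^q}^{p-1}\le c(n,s,p,q)\|F\|_{L^{q/(p-1)}},\qquad \|u\|_{\mathrm{BMO}}^{p-1}\le c(n,s,p)\|F\|_{\mathrm{BMO}}.
\]
\end{itemize}
\end{theorem}

Recall the Wolff potential of a measure and the tail of a function:
\begin{align*}
\W^R_{s,p}[\mu](x)&=\int_0^R\left[\frac{|\mu|(B_r(x))}{r^{n-sp}}\right]^{1/(p-1)}\frac{dr}r,\\
\tail(u;x,r)&=\left(r^{sp}\int_{\R^n\setminus B_r(x)}\frac{|u(y)|^{p-1}}{|y-x|^{n+sp}}\,dy\right)^{1/(p-1)}.
\end{align*}
The function $F$ in \eqref{eqF} is the Riesz potential of order $sp$ of the datum $\mu$. For $\mu\ge0$ its $L^{p'}$ norm is comparable to $\|\W^\infty_{s,p}[\mu]\|_{L^p}^{p-1}$, see \cite{PV}. Hence \eqref{twosided} extends the integrated two-sided Wolff estimate to signed measures and distributions, without passing to $|\mu|$. There is also a pointwise version. Set
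\[
O(F;x,r)=\inf_{k\in\R}\left[\left(\fint_{B_r(x)}|F-k|^{p'}dy\right)^{1/p'}+r^{sp}\int_{\R^n\setminus B_r(x)}\frac{|F(y)-k|}{|y-x|^{n+sp}}\,dy\right].
\]

\begin{theorem}\label{pointwise}
Assume \eqref{range}. Let $F\in L^{p'}_{\loc}(\Omega)\cap L^1_{sp}$, and let $u\in L^p_{\loc}(\Omega)$ be a distributional solution of \eqref{eqF} in $\Omega$. If $x$ is a Lebesgue point of $u$ and $B_R(x)\Subset\Omega$, then
\[
|u(x)|\le c\int_0^RO(F;x,r)^{1/(p-1)}\frac{dr}r+c\left(\fint_{B_R(x)}|u|^pdy\right)^{1/p}+c\tail(u;x,R)
\]
with $c=c(n,s,p)$.
\end{theorem}

\subsection{Measure data and equations of Lane--Emden type}
For measure data we recover the estimates of \cite{KMS,NOS} without assuming any approximation property. Let $T_k(t)=\max\{-k,\min\{t,k\}\}$.

\begin{theorem}\label{measure}
Assume \eqref{range}. Let $\mu$ be a signed Radon measure in $\Omega$, and let $u\in L^p_{\loc}(\Omega)$ be a distributional solution of \eqref{eq}. Then $T_k(u)\in W^{s,p}_{\loc}(\Omega)$ for all $k>0$. Moreover, for a.e.\ $x\in\Omega$ and all $R$ with $B_R(x)\subset\Omega$,
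\begin{equation}\label{upper}
|u(x)|\le c\W^R_{s,p}[\mu](x)+c\left(\fint_{B_R(x)}|u|^{p-1}dy\right)^{1/(p-1)}+c\tail(u;x,R).
\end{equation}
If in addition $\mu\ge0$ and $u\ge0$ in $\R^n$, then
\begin{equation}\label{lower}
\W^{R/32}_{s,p}[\mu](x)\le c\,u(x).
\end{equation}
Here $c=c(n,s,p)$.
\end{theorem}

In fact, every cut-off of $u$ is a SOLA, see Proposition \ref{issola}.

We now add a reaction term $P(u)$ of one of the two types studied in \cite{NOS}:
\begin{equation}\label{reaction}
P(t)=t^\gamma\ \text{ with }\gamma\ge p,\qquad\text{or}\qquad P(t)=\sum_{j\ge l}\frac{(at^\beta)^j}{j!},
\end{equation}
where $a>0$, $\beta\ge1$, $l\in\mathbb N$ and $l\beta>p-1$. The assumption $u\in L^p_{\loc}$ then comes for free, since the equation only makes sense if $P(u)\in L^1_{\loc}$. For the Riesz kernel $\mathbf J=\mathbf I_{sp}$ or the Bessel kernel $\mathbf J=\mathbf G_{sp}$, let
\[
\mathrm{Cap}_{\mathbf J}(E)=\inf\left\{\int_{\R^n}\Psi(f)\,dx: f\ge0,\ \mathbf J*f\ge1\text{ on }E\right\}.
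\]
In the power case $\Psi(t)=t^{\gamma/(\gamma-p+1)}$. In the exponential case $\Psi$ is the function $Q_p^*$ of \cite[Section 2.2]{NOS}.

\begin{theorem}\label{LE}
Assume \eqref{range} and \eqref{reaction}, and let $\mu\ge0$ be a finite measure in $\Omega$. Suppose that $0\le u\in L^{p-1}_{sp}$, $P(u)\in L^1_{\loc}(\Omega)$ and
\[
(-\Delta_p)^su\ge P(u)+\mu\quad\text{in }\mathcal D'(\Omega).
\]
\begin{itemize}
\item[(1)] If $\Omega=\R^n$, then $\int_EP(u)\,dx+\mu(E)\le C\,\mathrm{Cap}_{\mathbf I_{sp}}(E)$ for all Borel sets $E$, with $C=C(n,s,p,P)$.
\item[(2)] If $\Omega$ is a bounded domain, the same holds with $\mathrm{Cap}_{\mathbf G_{sp}}$ for all Borel subsets $E$ of a compact set $E_0\subset\Omega$, and $C$ also depends on $\mathrm{dist}(E_0,\partial\Omega)$.
\end{itemize}
\end{theorem}

Combine this with \cite[Theorem 1.10]{NOS} in the power case on $\R^n$. If there is any nonnegative distributional supersolution with datum $\mu$, then there is a SOLA with datum $\eps\mu$, where $\eps=\eps(n,s,p,\gamma)>0$.

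\subsection{Novelties and techniques}
For $2<p<4$, the function $\Phi$ is a positive superposition of the functions $\lambda t-\sin\lambda t$. This is a classical formula of Schoenberg type, used for instance in \cite{Ha}. It writes $(-\Delta_p)^su$ as a superposition of differences between a linear term in $u$ and a bilinear term in $\cos\lambda u$ and $\sin\lambda u$. The two terms cancel to first order. To get coercivity we therefore need a bound for the bilinear term with constant exactly one. It is provided by the following linear inequality.

\begin{theorem}\label{linear}
Let $0<\sigma<1$, and let $K$ be the kernel of $A=(-\Delta)^{\sigma/2}$. For real $f\in L^\infty(\R^n)$ and $\varphi\in W^{1,2}(\R^n)$ put
\[
A_f\varphi(x)=\int_{\R^n}\frac{f(x)+f(y)}2\,(\varphi(x)-\varphi(y))K(x-y)\,dy.
\]
Then
\begin{equation}\label{key}
\int_{\R^n}(A_f\varphi)^2\,dx\le\int_{\R^n}A_{f^2}\varphi\;A\varphi\,dx.
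\end{equation}
\end{theorem}

It follows that $\|A_f\varphi\|_{L^2}\le\|f\|_{L^\infty}\|A\varphi\|_{L^2}$. With an unspecified constant, this is a form of the Leibniz rule of Kenig, Ponce and Vega \cite{KPV}. The idea of proving such rules through the extension of Caffarelli and Silvestre \cite{CS} is taken from Lenzmann and Schikorra \cite{LS}. We reach the sharp constant by constructing an explicit quadratic weight, in the spirit of the Bellman function method.

Inequality \eqref{key} shows that testing the equation with a resolvent of $A$ applied to $u$ gives a positive quantity. Resolvent test functions go back to Brezis and Crandall \cite{BC}. The last ingredient is a subtraction argument. We remove from a rough solution a function of finite energy which accounts for the datum, and the global estimate forces the remainder to vanish. Theorem \ref{pointwise} is modeled on the local estimates for data in divergence form in \cite{BCDKS}.

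Our results leave several questions open. We do not treat $p\notin[2,4]$ or general measurable kernels. We do not know whether $L^p_{\loc}$ can be replaced by $L^{p-1}_{\loc}$, or whether the solution in Theorem \ref{global}(2) is unique.

\section{Preliminaries}

\subsection{Notation and function spaces}
All functions are real. We write $\sigma=sp$, $L=(-\Delta_p)^s$, $A=(-\Delta)^{\sigma/2}$, and $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. We also set
\[
\delta f=f(x)-f(y),\qquad\bar f=\tfrac12(f(x)+f(y)),\qquad d\kappa=\tfrac12K(x-y)\,dx\,dy.
\]
Then $\delta(fg)=\bar f\delta g+\bar g\delta f$, and
\begin{equation}\label{forms}
\langle Lu,\varphi\rangle=\iint\Phi(\delta u)\,\delta\varphi\,d\kappa,\qquad\int gA_f\varphi\,dx=\iint\bar f\,\delta g\,\delta\varphi\,d\kappa.
\end{equation}
The functions $\varrho_j$ are standard mollifiers. The class $\mathcal S_0$ consists of the functions whose Fourier transform lies in $C_c^\infty(\R^n\setminus\{0\})$. It satisfies $A\mathcal S_0=\mathcal S_0$, and it is dense in $L^2\cap L^4$ and in $W^{1,q}$ for $1<q<\infty$.

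Put $\varphi^\star(x)=\int|\delta\varphi|K(x-y)\,dy$. Since $\sigma<1$, the kernel $\min\{1,|z|\}K(z)$ is integrable. Hence $\|\varphi^\star\|_q\le c\|\varphi\|_{W^{1,q}}$ for $1\le q\le\infty$, and $\varphi^\star\le c_\varphi(1+|x|)^{-n-\sigma}$ for $\varphi\in C_c^\infty$. Moreover,
\begin{equation}\label{basic}
\iint|\delta u|^{p-1}|\delta\varphi|\,d\kappa\le c\int|u|^{p-1}\varphi^\star\,dx.
\end{equation}
It follows that $L$ is continuous from $L^{p-1}_{sp}$ to $\mathcal D'(\R^n)$, and from $L^p$ to $(W^{1,p})^*$.

Finally, let $[z]^p=\iint|\delta z|^pd\kappa$. Splitting $z=(z-z*\varrho_1)+z*\varrho_1$ gives
\begin{equation}\label{interp}
\|z\|_p\le c\,[z]+c\|z\|_2.
\end{equation}

\subsection{Auxiliary results for SOLA and weak solutions}
Let $B$ be an open ball and $\nu$ a finite signed measure on $B$, extended by zero. Call a sequence $\nu_j\in L^\infty(B)$ \emph{admissible} if it converges weakly to $\nu$ and $\limsup_j|\nu_j|(B')\le|\nu|(\overline{B'})$ for every ball $B'$. Let $v_j\in W^{s,p}(\R^n)$ solve $Lv_j=\nu_j$ in $B$ and vanish outside $B$.

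Following \cite[Definition 3.1]{NOS}, a \emph{SOLA} in $B$ with datum $\nu$ is a distributional solution $v$ which is the a.e.\ limit of such a sequence $v_j$. It is also required that $v\in W^{h,q}(B)$ and $v_j\to v$ in $L^q$ for all $0<h<s$ and $p-1\le q<n(p-1)/(n-s)$.

We use the following facts from \cite{NOS}, see also \cite{KMS}. They are, in order, the proof of Theorem 3.5, Remark 4.11 and Theorem 1.2 of that paper.

\begin{lemma}\label{sola}
With $c=c(n,s,p)$, the following hold.
\begin{itemize}
\item[(1)] For every admissible sequence, a subsequence of $v_j$ converges a.e.\ to a SOLA.
\item[(2)] If $v$ is a SOLA and $B_r(x)\subset B$, then
\[
\sup_{\rho\le r}\fint_{B_\rho(x)}|v|^{p-1}dy\le c\W^r_{s,p}[\nu](x)^{p-1}+c\fint_{B_r(x)}|v|^{p-1}dy+c\tail(v;x,r)^{p-1}.
\]
\item[(3)] If $v\ge0$ is a SOLA obtained from data $\nu_j\ge0$, then $\W^{r/8}_{s,p}[\nu](x)\le c\,v(x)$ for a.e.\ $x$ with $B_r(x)\subset B$.
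\end{itemize}
\end{lemma}

We also need a special case of \cite[Theorems 2.3 and 2.4]{Co}.

\begin{lemma}\label{holder}
Let $\|v\|_{W^{s,p}(\R^n)}\le\Lambda$, and let $Lv=G$ in $B_{1/4}$ with $|G|\le\Lambda(1+|v|^{p-1})$. Then $\|v\|_{C^{0,\alpha}(B_{1/8})}\le c$, where $\alpha>0$ and $c$ depend only on $n,s,p,\Lambda$.
\end{lemma}

\section{A sharp linear inequality}

This section proves Theorem \ref{linear}, and its notation is local to it. Both sides of \eqref{key} are continuous in $\varphi\in W^{1,2}$ and under bounded a.e.\ convergence of $f$. We may therefore assume that $f\in C^\infty_c$ and $\varphi\in\mathcal S_0$.

\subsection{The extension and auxiliary fields}
We work in $\R^n\times(0,\infty)$, with $\nabla=(\nabla_x,\partial_t)$, $m=t^{1-\sigma}$ and $\iint=\iint dx\,dt$. The extension \cite{CS} of a Schwartz function $h$ is $H=\vartheta(t\sqrt{-\Delta})h$, where $\vartheta$ is the exponentially decaying solution of
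\[
\vartheta''+\frac{1-\sigma}r\vartheta'=\vartheta,\qquad\vartheta(0)=1.
\]
It is the convolution of $h$ with a probability density, and $\dv(m\nabla H)=0$. The functions $H$, $\nabla_xH$ and $mH_t$ are bounded.

One has $\vartheta(r)=\vartheta_1(r^2)-d\,r^\sigma\vartheta_2(r^2)$, where the $\vartheta_i$ are entire, $\vartheta_i(0)=1$ and $d>0$. Since \eqref{key} is homogeneous in $K$, we replace $K$ by $dK$ and $A$ by $dA$ during the proof. Then $mH_t\to-\sigma Ah$ as $t\to0$, so that
\begin{equation}\label{green}
\iint m\nabla H\cdot\nabla\psi=\sigma\int\psi(\cdot,0)Ah\,dx,\qquad 2\iint t|\nabla H|^2=\sigma\|h\|_2^2 .
\end{equation}
The first identity is Green's formula, which we use only when $H$ or $\psi$ decays rapidly. The second follows from Plancherel's theorem and $2\int_0^\infty r(\vartheta'^2+\vartheta^2)\,dr=\sigma$.

Let $\phi$ and $U$ be the extensions of $\varphi$ and $A\varphi$. With $D=t\partial_t$, define
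\begin{gather*}
a=DU,\qquad b=t\nabla_xU,\qquad\rho=-m\phi_t-\sigma U,\\
Z=\frac1{t^2}\int_0^t\big(\tau^{1-\sigma}\phi(\cdot,\tau)-\tau U(\cdot,\tau)\big)\,d\tau,\\
V=t\nabla_xZ,\qquad\eta=-DZ-\sigma(Z+U).
\end{gather*}
We also use the operator
\[
\N h=t\dv\big(m\nabla(t^\sigma h)\big)=t^2\Delta_xh+D^2h+\sigma Dh.
\]

\begin{lemma}\label{fields}
The functions $U,V,\eta,DU,DV,D\eta$ are bounded in every Schwartz seminorm in $x$, uniformly in $t$, and decay exponentially as $t\to\infty$. They satisfy
\begin{gather}
m\nabla\phi=t\nabla U-(0,\sigma U)+\big(\partial_t(tV),-\dv_x(tV)\big),\label{f1}\\
\rho=D\eta+2\eta-(1-\sigma)a,\label{f2}\\
\N U=2\sigma a,\quad\ \N V=(1-\sigma)V-2\sigma b,\quad\ \N\eta=2(2-\sigma)\eta+2\sigma(1-\sigma)a.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Z}
(D+2)Z=t^{-\sigma}\phi-U,\qquad t^2\Delta_xZ=a+\rho.
\end{equation}
The first identity is immediate. In the second, both sides vanish at $t=0$ and have $t$-derivative $m\Delta_x\phi-t\Delta_xU$. Together they give \eqref{f1}.

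The Fourier support in $x$ of all our functions is a fixed compact set not containing $0$. Thus $\phi$ and $U$ decay exponentially, and so does $Z$ by \eqref{Z}. Near $t=0$, the function $Z$ is $t^{-\sigma}\varphi/(2-\sigma)$ plus a convergent series in nonnegative powers of $t$. As $(D+\sigma)t^{-\sigma}=0$ and $\sigma<1$, the stated bounds follow.

Applying $D$ to the first identity in \eqref{Z}, we get
\[
D(D+2)Z=-\sigma t^{-\sigma}\phi-\sigma U-a-\rho.
\]
Combining this with \eqref{Z} and the definition of $\eta$ gives \eqref{f2} and $\N Z=2\eta$. The extension equation gives $\N U=2\sigma a$ and $\N(t^{-\sigma}\phi)=0$. The last two identities in \eqref{f3} now follow from
\[
\N V=t\nabla_x\big(\N Z+2DZ+(1+\sigma)Z\big),\qquad\eta=(2-\sigma)Z-t^{-\sigma}\phi+(1-\sigma)U.\qedhere
\]
\end{proof}

\begin{lemma}\label{weight}
The weight $\mathcal B=U^2+|V|^2+4\eta^2$ satisfies
\[
\Theta\coloneqq\tfrac12\N\mathcal B+2tm\nabla\phi\cdot\nabla U\ge0.
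\]
\end{lemma}

\begin{proof}
By \eqref{f1} and the definition of $\rho$,
\[
tm\nabla\phi\cdot\nabla U=b\cdot(b+V+DV)-a(\rho+\sigma U).
\]
Since $\frac12\N(h^2)=h\N h+(Dh)^2+t^2|\nabla_xh|^2$, formula \eqref{f3} yields
\begin{align*}
\tfrac12\N\mathcal B&\ge2\sigma aU+a^2+|b|^2+(1-\sigma)|V|^2-2\sigma V\cdot b+|DV|^2\\
&\quad+8(2-\sigma)\eta^2+8\sigma(1-\sigma)a\eta+4(D\eta)^2.
\end{align*}
We combine the two formulas and eliminate $\rho$ by \eqref{f2}. With $\omega=1-2\sigma(1-\sigma)\in(0,1)$, we obtain
\begin{align*}
\Theta&\ge|b+DV|^2+(1-\sigma)|b+V|^2+(1+\sigma)|b|^2\\
&\quad+(3-2\sigma)a^2+\big[4(D\eta)^2-2aD\eta\big]+\big[8(2-\sigma)\eta^2-4\omega a\eta\big].
\end{align*}
The two brackets are at least $-a^2/4$ and $-a^2/2$, while $3-2\sigma\ge1$.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{linear}]
\textit{Step 1.} Let $g$ be a Schwartz function, and let $F,G$ be the extensions of $f,g$. The product rules for $\delta$ and $\nabla$, together with \eqref{green}, give
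\begin{equation}\label{tri}
\sigma\int gA_f\varphi\,dx=\frac\sigma2\int(fgA\varphi+f\varphi Ag-\varphi gAf)\,dx=\iint mF\nabla\phi\cdot\nabla G.
\end{equation}

Define the skew-symmetric matrix field $J$ by $J(\xi,\tau)=(-\tau V,V\cdot\xi)$. Its operator norm is at most $|V|$. For a smooth function $H$ with $H,\nabla_xH,mH_t$ bounded, which need not be an extension, put
\[
Y[H]=2H\nabla U+U\nabla H+J\nabla H.
\]
We claim that
\begin{equation}\label{rep}
\iint mH\nabla\phi\cdot\nabla G=\iint t\,Y[H]\cdot\nabla G.
\end{equation}
Insert \eqref{f1} on the left. The first term gives $\iint tH\nabla U\cdot\nabla G$. For the second, \eqref{green} shows that $\iint m\nabla G\cdot\nabla(t^\sigma HU)=0$, that is,
\[
-\sigma\iint HUG_t=\iint t\nabla(HU)\cdot\nabla G.
\]
For the third we integrate by parts. The mixed derivatives of $G$ cancel, and $tV$ vanishes at $t=0$. Hence
\[
\iint H\big(\nabla_xG\cdot\partial_t(tV)-G_t\dv_x(tV)\big)=\iint tV\cdot(G_t\nabla_xH-H_t\nabla_xG).
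\]
The right-hand side is $\iint tJ\nabla H\cdot\nabla G$, which proves \eqref{rep}.

\textit{Step 2.} We take $H=F$ and maximize over $\|g\|_2=1$. By \eqref{tri}, \eqref{rep}, the Cauchy--Schwarz inequality and \eqref{green},
\[
2\sigma\|A_f\varphi\|_2^2\le\iint t\,|Y[F]|^2.
\]
Since $J\nabla F\cdot\nabla F=0$, we have
\[
|Y[F]|^2=2Y[F^2]\cdot\nabla U+U^2|\nabla F|^2+|J\nabla F|^2\le2Y[F^2]\cdot\nabla U+\mathcal B|\nabla F|^2.
\]
Using \eqref{rep} again, with $H=F^2$ and $G=U$, we arrive at
\begin{equation}\label{step2}
2\sigma\|A_f\varphi\|_2^2\le2\iint mF^2\nabla\phi\cdot\nabla U+\iint t\mathcal B|\nabla F|^2.
\end{equation}

\textit{Step 3.} Write the extension of $f^2$ as $F^2+\Sigma$. Then $\Sigma\ge0$ by Jensen's inequality. Also $\Sigma=O(t^\sigma)$, $m\Sigma_t$ is bounded, and $\dv(m\nabla\Sigma)=-2m|\nabla F|^2$. Green's second identity gives
\[
\iint t\mathcal B|\nabla F|^2=-\frac12\iint t^\sigma\mathcal B\dv(m\nabla\Sigma)=-\frac12\iint\frac\Sigma t\,\N\mathcal B,
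\]
because the boundary terms $t^\sigma\mathcal B\,m\Sigma_t$ and $\Sigma(\sigma\mathcal B+D\mathcal B)$ vanish as $t\to0$. On the other hand, \eqref{tri} with $(f^2,A\varphi)$ in place of $(f,g)$ reads
\[
2\sigma\int A_{f^2}\varphi\,A\varphi\,dx=2\iint m(F^2+\Sigma)\nabla\phi\cdot\nabla U.
\]
Subtracting \eqref{step2} and using Lemma \ref{weight}, we conclude that
\[
2\sigma\left(\int A_{f^2}\varphi\,A\varphi\,dx-\|A_f\varphi\|_2^2\right)\ge\iint\frac\Sigma t\,\Theta\ge0.\qedhere
\]
\end{proof}

\begin{corollary}\label{leibniz}
{\rm(1)} If $f_1^2+f_2^2=1$ and $\varphi\in W^{1,2}$, then
\[ \|A_{f_1}\varphi\|_2^2+\|A_{f_2}\varphi\|_2^2\le\|A\varphi\|_2^2. \]
{\rm(2)} For $g\in L^4\cap L^\infty$, the operator $R_gw=gw-2A_g(A^{-1}w)$ extends from $\mathcal S_0$ to $L^2\cap L^4$, and
\[
\|R_gw\|_2\le3\|g\|_\infty\|w\|_2,\qquad\|R_gw\|_2\le5\|g\|_4\|w\|_4.
\]
\end{corollary}

\begin{proof}
Part (1) follows by adding \eqref{key} for $f_1$ and $f_2$. It implies $\|A_g\varphi\|_2\le\|g\|_\infty\|A\varphi\|_2$, and hence the first bound in (2).

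For the second bound let $w=A\varphi\in\mathcal S_0$ and $N(x)=\frac12\int\delta\varphi\,\delta w\,K(x-y)\,dy$. By \eqref{forms}, inequality \eqref{key} says that $\|A_g\varphi\|_2^2\le\int g^2N$. Take $g=w$ and note that $A_w\varphi=w^2-N$. We get $\|N\|_2^2\le3\int w^2N$, so $\|N\|_2\le3\|w\|_4^2$. Thus $\|A_g\varphi\|_2\le\sqrt3\|g\|_4\|w\|_4$ for every $g$.
\end{proof}

\section{Estimates in the whole space}

For $2<p<4$, define $c_p>0$ by $c_p^{-1}=\int_0^\infty(\lambda-\sin\lambda)\lambda^{-p}d\lambda$. By scaling and integration in $t$,
\begin{equation}\label{schoenberg}
\Phi(t)=c_p\int_0^\infty(\lambda t-\sin\lambda t)\frac{d\lambda}{\lambda^{p}},\qquad
\frac{|t|^p}p=c_p\int_0^\infty\Big(\frac{\lambda^2t^2}2-1+\cos\lambda t\Big)\frac{d\lambda}{\lambda^{1+p}}.
\end{equation}

\subsection{Boundedness and coercivity}

\begin{lemma}\label{bounded}
For $u\in L^p$ there is a unique $\T u\in L^{p'}$ with $Lu=A\T u$. It satisfies $\|\T u\|_{p'}\le c_0\|u\|_p^{p-1}$ with an absolute constant $c_0$. If $u_j\to u$ in $L^p$, then $\T u_j\rightharpoonup\T u$ in $L^{p'}$.
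\end{lemma}

\begin{proof}
Recall that $L\colon L^p\to(W^{1,p})^*$ is continuous. By density and duality, all the claims follow from
\begin{equation}\label{dual}
|\langle Lu,\varphi\rangle|\le c_0\|u\|_p^{p-1}\|A\varphi\|_p\qquad(u\in C_c^\infty,\ \varphi\in\mathcal S_0).
\end{equation}
For fixed $\sigma$, both sides are continuous in $p$, so we may assume $2<p<4$.

Put $w=A\varphi$, $f_\lambda=1-\cos\lambda u$ and $g_\lambda=\sin\lambda u$. The addition formula for the sine gives
\[
\lambda\delta u-\sin(\lambda\delta u)=\delta(\lambda u-g_\lambda)+\delta(f_\lambda g_\lambda)-2\bar g_\lambda\delta f_\lambda.
\]
By \eqref{schoenberg} and \eqref{forms}, it follows that
\[
\langle Lu,\varphi\rangle=\int\Phi(u)w\,dx+c_p\int_0^\infty\int f_\lambda R_{g_\lambda}(\lambda w)\,dx\,\frac{d\lambda}{\lambda^{1+p}}.
\]
Let $\psi(t)=\min\{t^2,t^4\}$, so that $f_\lambda^2\le\psi(\lambda u)$ and $g_\lambda^4\le\psi(\lambda u)$. Split $\lambda w=w_1+w_2$, where $w_1$ is the restriction of $\lambda w$ to $\{|\lambda w|>1\}$. Corollary \ref{leibniz}(2) and Young's inequality give
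\[
\left|\int f_\lambda R_{g_\lambda}(\lambda w)\,dx\right|\le\|f_\lambda\|_2\big(3\|w_1\|_2+5\|g_\lambda\|_4\|w_2\|_4\big)\le c\int\big(\psi(\lambda u)+\psi(\lambda w)\big)\,dx.
\]
Since $\psi(t)\le c\,t(t-\sin t)$, formula \eqref{schoenberg} now yields $|\langle Lu,\varphi\rangle|\le c(\|u\|_p^p+\|w\|_p^p)$ with an absolute constant. Multiplying $\varphi$ by a suitable number gives \eqref{dual}.
\end{proof}

For $\eps>0$ let $S_\eps=(1+\eps A)^{-1}$. This operator is the convolution with an even probability density $k_\eps(z)=\eps^{-n/\sigma}k_1(\eps^{-1/\sigma}z)$.

\begin{proposition}\label{coercive}
For all $u\in L^p$ and $\eps>0$,
\[
\int\T u\,(u-S_\eps u)\,dx\ge\frac1{2p}\iint|\delta u|^pk_\eps(x-y)\,dx\,dy.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{bounded} we may assume $u\in C^\infty_c$. Let $\varphi=\eps S_\eps u$. Then $A\varphi=u-S_\eps u$, and the left-hand side equals $\langle Lu,\varphi\rangle$. By continuity in $p$ we may again assume $2<p<4$.

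Write $\mathcal E(h)=\iint|\delta h|^2d\kappa$. For $h\in L^2$, Plancherel's theorem gives
\[
Q(h)\coloneqq\frac12\iint|\delta h|^2k_\eps\,dx\,dy=\int h(h-S_\eps h)\,dx=\|h-S_\eps h\|_2^2+\eps\mathcal E(S_\eps h).
\]
In particular,
\[
\iint\delta u\,\delta\varphi\,d\kappa=Q(u)=\|A\varphi\|_2^2+\eps^{-1}\mathcal E(\varphi).
\]
Put $(f_1,f_2)=(\cos u,\sin u)$ and $(h_1,h_2)=(\sin u,1-\cos u)$. Then
\[ \sin\delta u=\bar f_1\delta h_1+\bar f_2\delta h_2,\qquad \bar f_1^2+\bar f_2^2\le1. \]
We split $h_i=(h_i-S_\eps h_i)+S_\eps h_i$, and use Young's inequality and Corollary \ref{leibniz}(1):
\begin{align*}
\iint\sin(\delta u)\,\delta\varphi\,d\kappa
&=\sum_i\int(h_i-S_\eps h_i)A_{f_i}\varphi\,dx+\sum_i\iint\bar f_i\,\delta(S_\eps h_i)\,\delta\varphi\,d\kappa\\
&\le\frac12\sum_iQ(h_i)+\frac12\sum_i\|A_{f_i}\varphi\|_2^2+\frac1{2\eps}\mathcal E(\varphi)\\
&\le\frac12\big(Q(h_1)+Q(h_2)+Q(u)\big).
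\end{align*}
As $|\delta h_1|^2+|\delta h_2|^2=2-2\cos\delta u$, this means that
\[
\iint(\delta u-\sin\delta u)\,\delta\varphi\,d\kappa\ge\frac12\iint\Big(\frac{|\delta u|^2}2-1+\cos\delta u\Big)k_\eps\,dx\,dy.
\]
Replace $(u,\varphi)$ by $(\lambda u,\lambda\varphi)$ and integrate against $c_p\lambda^{-1-p}d\lambda$. The result follows from \eqref{schoenberg}.
\end{proof}

\subsection{A priori estimates and existence}

\begin{lemma}\label{apriori}
Let $u\in L^p$, $F,G\in L^{p'}$ and $\tau\ge0$ satisfy $\tau u\in L^2$ and
\[ Lu+\tau u=AF+G\quad\text{in }\R^n. \]
\begin{itemize}
\item[(1)] If $G=0$, then $\|u\|_p^{p-1}\le p\|F\|_{p'}$.
\item[(2)] Let $(u_j,F_j,G_j,\tau_j)$ be a sequence of such quadruples. Suppose that $u_j$ is bounded in $L^p$, $F_j$ converges in $L^{p'}$ and $G_j$ is bounded in $L^{p'}$. Then $u_j$ is precompact in $L^p_{\loc}(\R^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
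The equation can be tested with any function in $W^{1,p}\cap L^2$. We test with $\eps S_\eps\tilde u$, where $\tilde u\in C_c^\infty$, and let $\tilde u\to u$ in $L^p$, and also in $L^2$ if $\tau>0$. Since $\tau\int uS_\eps u\ge0$, Proposition \ref{coercive} gives
\begin{equation}\label{modulus}
\iint|\delta u|^pk_\eps\,dx\,dy\le2p\big(\|F-S_\eps F\|_{p'}+\eps\|G\|_{p'}\big)\|u\|_p.
\end{equation}
As $\eps\to\infty$, the mass of $k_\eps$ escapes to infinity. So the left-hand side tends to $2\|u\|_p^p$, and $S_\eps F\to0$ in $L^{p'}$. This proves (1).

By Jensen's inequality, the left-hand side of \eqref{modulus} dominates $\|u-S_\eps u\|_p^p$. In the situation of (2), therefore, $\|u_j-S_\eps u_j\|_p\to0$ as $\eps\to0$, uniformly in $j$. For fixed $\eps$, the sequence $k_\eps*u_j$ is precompact in $L^p_{\loc}$ by the Kolmogorov--Riesz theorem. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}, parts {\rm(1)} and {\rm(2)}]
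Part (1) is contained in Lemmas \ref{bounded} and \ref{apriori}(1). For (2), take $F_j\in\mathcal S_0$ with $F_j\to F$ in $L^{p'}$. By \eqref{interp}, the functional
\[ u\mapsto\frac1p[u]^p+\frac1{2j}\|u\|_2^2-\int uAF_j\,dx \]
has a minimizer $u_j\in L^2\cap W^{s,p}$, and $Lu_j+u_j/j=AF_j$. By Lemma \ref{apriori}, the sequence $u_j$ is bounded in $L^p$, and a subsequence converges in $L^p_{\loc}$ to some $u\in L^p$. It then converges in $L^{p-1}_{sp}$, so $Lu=AF$.
\end{proof}

\section{Weyl's lemma and potential estimates}

\subsection{Localization and subtraction}
By a \emph{cut-off} we mean a function $0\le\zeta\le1$ such that both $\zeta$ and $\zeta^{p-1}$ belong to $C_c^\infty(\Omega)$. When $B_1\subset\Omega$, we use a fixed cut-off $\zeta_0$, supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$.

\begin{lemma}\label{local}
Let $u\in L^p_{\loc}(\Omega)\cap L^{p-1}_{sp}$ and let $\zeta$ be a cut-off. Then
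\[ L(\zeta u)=\zeta^{p-1}Lu+G\quad\text{in }\R^n,\qquad G\in L^1\cap L^{p'}. \]
If $u\ge0$ in $\R^n$, then $G\ge0$ on $\{\zeta=1\}$. For $\zeta=\zeta_0$ we have, with $c=c(n,s,p)$,
\begin{gather*}
\|G\|_{p'}\le c\big(\|u\|_{L^p(B_1)}+\tail(u;0,1)\big)^{p-1},\\
|G|\le c\big(|u|+\|u\|_{L^{p-1}(B_1)}+\tail(u;0,1)\big)^{p-1}\quad\text{in }B_{1/4}.
\end{gather*}
\end{lemma}

\begin{proof}
Define
\[
G(x)=\int\big[\Phi(\zeta(x)u(x)-\zeta(y)u(y))-\Phi(\zeta(x)u(x)-\zeta(x)u(y))\big]K(x-y)\,dy.
\]
The sign statement is clear. By the mean value theorem, the bracket is at most $c(|\zeta u|^{p-1}(x)+|u|^{p-1}(y))|\delta\zeta|$ in absolute value. Thus
\[
|G(x)|\le c|\zeta u|^{p-1}(x)+c\int|u(y)|^{p-1}|\delta\zeta|K(x-y)\,dy.
\]
Choose an open set $\Omega'$ with $\supp\zeta\subset\Omega'\Subset\Omega$. The part of the integral over $\Omega'$ is bounded by the convolution of $|u|^{p-1}\mathbf 1_{\Omega'}\in L^1\cap L^{p'}$ with an integrable kernel. The rest is at most $c\zeta(x)\|u\|_{L^{p-1}_{sp}}^{p-1}$. If $\zeta=\zeta_0$ and $x\in B_{1/4}$, only points $y\notin B_{1/2}$ contribute. This proves all the bounds.

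The identity holds by symmetrization when $K$ is replaced by $K\mathbf 1_{\{|z|>r\}}$. We let $r\to0$, using \eqref{basic} and dominated convergence.
\end{proof}

For $v\in L^2\cap L^p$, consider the space
\[
X_v=\left\{z\in L^2:\iint\big(|\delta v|^{p-2}|\delta z|^2+|\delta z|^p\big)\,d\kappa<\infty\right\}.
\]
With its natural norm it is a reflexive Banach space. It contains $C_c^\infty$, and it embeds in $W^{s,p}$ by \eqref{interp}. Note that $v$ itself may have infinite energy.

\begin{lemma}\label{subtract}
For every $\nu\in(W^{s,p})^*$ there is $z\in X_v$ such that
\begin{equation}\label{EL}
\iint\big[\Phi(\delta v)-\Phi(\delta v-\delta z)\big]\delta\varphi\,d\kappa=\langle\nu,\varphi\rangle+\int(v-z)\varphi\,dx
\end{equation}
for all $\varphi\in X_v$. In particular, $h=v-z\in L^2\cap L^p$ solves $Lh+h=Lv-\nu$.
\end{lemma}

\begin{proof}
The function $\mathcal G(\alpha,\beta)=\int_0^\beta[\Phi(\alpha)-\Phi(\alpha-t)]\,dt$ is convex in $\beta$ and comparable to $|\alpha|^{p-2}\beta^2+|\beta|^p$. Hence
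\[
z\mapsto\iint\mathcal G(\delta v,\delta z)\,d\kappa+\frac12\|v-z\|_2^2-\langle\nu,z\rangle
\]
is convex, continuous and coercive on $X_v$. It has a minimizer, and \eqref{EL} is its Euler--Lagrange equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $\zeta$ be a cut-off and $v=\zeta u\in L^2\cap L^p$. By Lemma \ref{local}, $\nu=Lv$ belongs to $(W^{s,p})^*$. Lemma \ref{subtract} provides $z\in W^{s,p}$ such that $h=v-z$ solves $Lh+h=0$. By Lemma \ref{apriori}(1), $h=0$. Thus $\zeta u=z\in W^{s,p}(\R^n)$.
\end{proof}

\subsection{Excess decay and pointwise estimates}
We use the excess functional
\[
E(u;x,r)=\inf_{k\in\R}\left[\left(\fint_{B_r(x)}|u-k|^pdy\right)^{1/p}+\tail(u-k;x,r)\right],
\]
which is the one from \cite{NOS} with exponent $p$ in the local term. Splitting the tails shows that, for $0<\theta\le1$,
\begin{equation}\label{trivial}
E(u;x,\theta r)\le c\theta^{-n}E(u;x,r),\qquad O(F;x,\theta r)\le c\theta^{-n}O(F;x,r).
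\end{equation}

\begin{lemma}\label{decay}
Let $u,F$ be as in Theorem \ref{pointwise}. There are $\theta\in(0,1/8)$ and $c$, depending only on $n,s,p$, such that for all $B_r(x)\Subset\Omega$,
\[
E(u;x,\theta r)\le\tfrac12E(u;x,r)+c\,O(F;x,r)^{1/(p-1)}.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1/8)$ and suppose that no constant $c$ works. Equation \eqref{eqF} is invariant under translations, dilations, addition of constants, and $(u,F)\mapsto(\lambda u,\lambda^{p-1}F)$ for $\lambda>0$. Using \eqref{trivial}, we find solutions $(u_j,F_j)$ in $B_1$ with
\[
E(u_j;0,1)=1,\qquad E(u_j;0,\theta)>\tfrac12,\qquad O(F_j;0,1)\to0.
\]
We may assume that the infima at radius $1$ are attained at $k=0$.

Let $v_j=\zeta_0u_j$ and $\chi=\zeta_0^{p-1}$. By Lemma \ref{local},
\[
Lv_j=A(\chi F_j)+G_j+G_j',\qquad G_j'(x)=-\int F_j(y)\,\delta\chi\,K(x-y)\,dy,
\]
where $\|G_j\|_{p'}\le c$ and $|G_j|\le c(1+|v_j|^{p-1})$ in $B_{1/4}$. We have $\chi F_j\to0$ in $L^{p'}$, and the splitting in the proof of Lemma \ref{local} shows that $G_j'\to0$ in $L^{p'}$.

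By Lemma \ref{apriori}(2), along a subsequence, $v_j\to v$ in $L^p$ and $G_j\rightharpoonup G$ in $L^{p'}$. Then $Lv=G$ in $\R^n$, and $|G|\le c(1+|v|^{p-1})$ in $B_{1/4}$. Since $v$ has compact support, Theorem \ref{weyl} gives $v\in W^{s,p}(\R^n)$. Testing with $v$ gives $[v]\le c$. Lemma \ref{holder} now yields $\|v\|_{C^{0,\alpha}(B_{1/8})}\le c$, and we may assume $\alpha<\sigma/(p-1)$.

Choosing $k=v(0)$ and splitting the tail at radius $1/8$, we obtain
\[
\frac12\le\limsup_{j\to\infty}E(u_j;0,\theta)\le c\theta^\alpha+c\left(\theta^\sigma\int_\theta^{1/8}t^{\alpha(p-1)-\sigma}\frac{dt}t+\theta^\sigma\right)^{1/(p-1)}\le c\theta^\alpha.
\]
Here $c$ and $\alpha$ do not depend on $\theta$. This is a contradiction when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $r_i=\theta^iR/2$. Summing the inequalities of Lemma \ref{decay} and using \eqref{trivial} on the disjoint intervals $[r_i,2r_i]$, we get
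\[
\sum_{i\ge0}E(u;x,r_i)\le cE(u;x,R)+c\int_0^RO(F;x,r)^{1/(p-1)}\frac{dr}r.
\]
The averages of $u$ over $B_{r_i}(x)$ and $B_{r_{i+1}}(x)$ differ by at most $cE(u;x,r_i)$, and they converge to $u(x)$. The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}{\rm(3)}]
H\"older's inequality gives $E(u;x,r)\le cr^{-n/p}\|u\|_p$. We can therefore iterate Lemma \ref{decay} from arbitrarily large radii. With $\mathbf M$ the Hardy--Littlewood maximal operator, this gives
\[
\sup_{r>0}E(u;x,r)\le c\sup_{r>0}O(F;x,r)^{1/(p-1)}\le c\,\mathbf M[|F|^{p'}](x)^{1/p}.
\]
The left-hand side controls the sharp maximal function of $u$. Since $u\in L^p$, the $L^q$ estimate follows from the Fefferman--Stein inequality and the maximal theorem. The BMO estimate follows from $O(F;x,r)\le c\|F\|_{\mathrm{BMO}}$.
\end{proof}

\section{Measure data and equations of Lane--Emden type}

\subsection{Distributional solutions are locally SOLA}

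\begin{proposition}\label{issola}
Let $v\in L^p$ have compact support, and suppose that $\nu=Lv$ is a finite measure on $\R^n$.
\begin{itemize}
\item[(1)] For $k>0$ we have $T_k(v)\in W^{s,p}(\R^n)$, and $\nu^k=L(T_k(v))$ is a measure with $|\nu^k|(\R^n)\le|\nu|(\R^n)$.
\item[(2)] If $v\ge0$ in $\R^n$ and $\nu\ge0$ in an open set $\Omega'$, then $\nu^k\ge0$ in $\Omega'$.
\item[(3)] In every open ball $B\supset\supp v$, the function $v$ is a SOLA with datum $\nu|_B$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1.} Apply Lemma \ref{subtract} with the datum $\nu*\varrho_j\in L^{p'}$, and call the solution $z_j$. Then $h_j=v-z_j$ solves
\[ Lh_j+h_j=A\big(\T v-(\T v)*\varrho_j\big). \]
By Lemma \ref{apriori}(1), $z_j\to v$ in $L^p$. We may assume that $z_j\to v$ a.e.

Let $H(x,t)$ be a bounded Lipschitz function which is nondecreasing in $t$. Assume that $H(\cdot,0)$ has compact support and that $|H(x,t)-H(y,t)|\le|\delta\chi|$ for some $\chi\in C_c^\infty$. We claim that
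\begin{equation}\label{entropy}
\iint\Phi(\delta v)\,\delta[H(\cdot,v)]\,d\kappa\le\liminf_{j\to\infty}\int H(\cdot,z_j)\,(\nu*\varrho_j)\,dx.
\end{equation}
Take $\varphi_j=H(\cdot,z_j)\in X_v$ in \eqref{EL}. By monotonicity, $\int h_j\varphi_j\le\int h_jH(\cdot,v)$, which tends to $0$. The flux $\Psi_j=\Phi(\delta v)-\Phi(\delta h_j)$ has the sign of $\delta z_j$, so
\[ \Psi_j\,\delta\varphi_j\ge-|\Psi_j||\delta\chi|. \]
By \eqref{basic}, $\Psi_j\delta\chi\to\Phi(\delta v)\delta\chi$ in $L^1(d\kappa)$. Now \eqref{entropy} follows from Fatou's lemma.

\textit{Step 2.} The choice $H=T_k(t)$ gives $[T_k(v)]^p\le k|\nu|(\R^n)$.

Next let $\chi\in C_c^\infty$ with $|\chi|\le1$, and take $H=T_1\big(\chi(x)+(t-T_k(t))/\eps\big)$. As $\eps\to0$, the function $H(\cdot,v)$ tends to the function $\varphi_*$ which equals $\chi$ on $\{|v|\le k\}$ and $\operatorname{sign}v$ elsewhere. The integrands in \eqref{entropy} are bounded below by $-|\delta v|^{p-1}|\delta\chi|$. Fatou's lemma therefore gives
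\[ \iint\Phi(\delta v)\,\delta\varphi_*\,d\kappa\le|\nu|(\R^n). \]
We claim that
\begin{equation}\label{trunc}
\Phi(\delta v)\,\delta\varphi_*\ge\Phi(\delta T_k(v))\,\delta\varphi_*\ge\Phi(\delta T_k(v))\,\delta\chi .
\end{equation}
We may assume $v(x)>v(y)$. If $\delta v\ne\delta T_k(v)$, then $\varphi_*(x)=1$ or $\varphi_*(y)=-1$, so $\delta\varphi_*\ge0$. This gives the first inequality. If $\delta T_k(v)\ne0$, then $v(x)>-k$ and $v(y)<k$, so $\delta\varphi_*\ge\delta\chi$. This gives the second. Hence $\langle\nu^k,\chi\rangle\le|\nu|(\R^n)$, which proves (1).

For (2), let $\chi\in C_c^\infty(\Omega')$ with $\chi\le0$, and take $H=\min\{\chi(x)+(t-k)_+/\eps,0\}$. Then $H\le0$, and $H$ vanishes for $x\notin\supp\chi$. So the right-hand side of \eqref{entropy} is nonpositive. This time $\varphi_*=\chi\mathbf 1_{\{v\le k\}}$, and \eqref{trunc} holds as before because $v\ge0$. Thus $\langle\nu^k,\chi\rangle\le0$.

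\textit{Step 3.} For fixed $k\in\mathbb N$ we have $\nu^k*\varrho_i\to\nu^k$ in $(W^{s,p})^*$ as $i\to\infty$. Consider the weak solutions in $B$ with these data and zero exterior values. They converge to $T_k(v)$ in $W^{s,p}$, by the inequality $(\Phi(\alpha)-\Phi(\beta))(\alpha-\beta)\ge c|\alpha-\beta|^p$. We can therefore choose $i(k)\to\infty$ so that the solutions with data $\mu_k=\nu^k*\varrho_{i(k)}$ converge to $v$ in $L^p$.

We have $\mu_k\to\nu$ in $\mathcal D'(\R^n)$ and $|\mu_k|(\R^n)\le|\nu|(\R^n)$. Lower semicontinuity of the total variation on open sets then gives $\limsup_k|\mu_k|(C)\le|\nu|(C)$ for every closed set $C$. Also $|\nu|(\partial B)=0$, since $\nu$ is a function outside $\supp v$. So $\mu_k|_B$ is admissible for $\nu|_B$, and (3) follows from Lemma \ref{sola}(1).
\end{proof}

\subsection{Proof of the Wolff and capacity estimates}

\begin{proof}[Proof of Theorem \ref{measure}]
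By Lemma \ref{local}, Proposition \ref{issola} applies to $v=\zeta u$ for every cut-off $\zeta$, with $\nu=\zeta^{p-1}\mu+G$. This gives $T_k(u)\in W^{s,p}_{\loc}(\Omega)$.

\textit{Step 1.} We prove \eqref{upper} at every Lebesgue point $x$ of $|u|^{p-1}$. After rescaling, $x=0$ and $R=1$. Take $\zeta=\zeta_0$ and $r\le1/4$, and put
\[
M=\|u\|_{L^{p-1}(B_1)}+\tail(u;0,1),\qquad M_r=\sup_{\rho\le r}\left(\fint_{B_\rho}|u|^{p-1}dy\right)^{1/(p-1)}<\infty.
\]
Lemma \ref{local} gives $\W^r_{s,p}[G](0)\le cr^{\sigma/(p-1)}(M_r+M)$. Since $v$ is a SOLA in $B_1$, Lemma \ref{sola}(2) yields
\[
M_r\le c\W^1_{s,p}[\mu](0)+cr^{\sigma/(p-1)}M_r+c(r)M.
\]
We fix $r=r(n,s,p)$ so small that the middle term can be absorbed. As $|u(0)|\le M_r$, this proves \eqref{upper}.

\textit{Step 2.} Let $u\ge0$, $\mu\ge0$, $B_1\subset\Omega$ and $\zeta=\zeta_0$. Then $\nu\ge\mu\ge0$ in $B_{1/2}$, so $\nu^k\ge0$ there by Proposition \ref{issola}(2). Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Let $w_k$ be the weak solution of $Lw_k=\chi\nu^k$ in $B_{1/2}$ which vanishes outside. The weak comparison principle gives
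\[ 0\le w_k\le T_k(v)\le u. \]
As in Step 3 above, we mollify $\chi\nu^k$ so that the solution changes by at most $1/k$ in $L^p$. The new data are nonnegative and admissible for $\chi\nu$. Lemma \ref{sola}(1) provides a SOLA $w$ in $B_{1/2}$ with datum $\chi\nu$ and $0\le w\le u$. By Lemma \ref{sola}(3),
\[ \W^{1/32}_{s,p}[\mu]\le\W^{1/32}_{s,p}[\chi\nu]\le cw\le cu\quad\text{a.e.\ in }B_{1/8}. \]
We rescale this to all balls in $\Omega$ with rational center and radius. Letting these balls approach $B_R(x)$ from inside gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LE}]
By \eqref{reaction}, $u\in L^p_{\loc}(\Omega)$. The distribution $Lu$ is nonnegative in $\Omega$, so it is a Radon measure, and it dominates $P(u)+\mu$. Estimate \eqref{lower} gives
\[
u(x)\ge c^{-1}\W_{s,p}^{d(x)/32}[P(u)+\mu](x)\quad\text{for a.e.\ }x\in\Omega,
\]
where $d(x)=\mathrm{dist}(x,\partial\Omega)$, and $d=\infty$ if $\Omega=\R^n$. Lemmas 5.5 and 5.6 of \cite{NOS}, which build on \cite{PV,NV}, apply to any nonnegative measurable $u$ with $P(u)\in L^1_{\loc}(\Omega)$. They state that this pointwise inequality implies the capacity bounds in (1) and (2).
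\end{proof}

\end{document}
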